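\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\chibar}{\overline{\chi}}
\newcommand{\psibar}{\overline{\psi}}
\newcommand{\md}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\Res}{Res}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

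\begin{document}

\title[A short proof of the Weyl bound]{A short proof of the Weyl bound for Dirichlet $L$-functions of cube-free conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cubic moment estimate of Petrow and Young for Maass forms and Eisenstein series, uniformly in the conductor and the spectral parameter, and hence of the hybrid Weyl bound for Dirichlet $L$-functions of cube-free conductor. The argument rests on the spectral expansion of one explicit Poincar\'e series.
\end{abstract}

\maketitle

\section{Introduction}

The classical estimate $\zeta(1/2+it)\ll_\eps(1+|t|)^{1/6+\eps}$ of Weyl and Hardy--Littlewood waited about a century for its counterpart in the conductor aspect. For a general character $\chi$ modulo $q$, the best result was for a long time Burgess's bound $L(1/2,\chi)\ll_\eps q^{3/16+\eps}$ \cite{Bu}. Conrey and Iwaniec \cite{CI} reached the exponent $1/6$ for quadratic $\chi$ by placing $|L(1/2+it,\chi)|^6$ inside a cubic moment of nonnegative $\mathrm{GL}_2$ central values, and Young \cite{Y1} made their bound uniform in $t$. Petrow and Young found a family that serves the same purpose for arbitrary $\chi$. They treated cube-free conductors in \cite{PY2} and all conductors in \cite{PY3}.

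The proof in \cite{PY2} is long. It passes through approximate functional equations, the Bruggeman--Kuznetsov formula and a triple Poisson summation. Small and large spectral parameters are handled separately, using stationary phase results from \cite{PY1} and \cite{Y1}. The later proofs of Nelson \cite{N} and of Balkanova, Frolenkov and Wu \cite{BFW} extend to number fields, and depend on regularized adelic versions of Motohashi's formula.

In this paper we prove the main theorem of \cite{PY2} without any of these tools. One argument covers every spectral parameter.

\subsection{Statement of results}
Throughout, $\chi$ is a primitive Dirichlet character modulo $q$. Following \cite{PY2}, we write $\mathcal{H}_{it_j}(m,\chibar^2)$ for the set of normalized Hecke--Maass newforms with level $m$, central character $\chibar^2$ and Laplace eigenvalue $1/4+t_j^2$.

\begin{theorem}\label{thm:main}
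Let $q>1$ be cube-free and let $T\geq1$. Then
\begin{equation}\label{eq:main}
\sum_{m|q}\ \sum_{T-1\leq|t_j|\leq T}\ \sum_{f\in\mathcal{H}_{it_j}(m,\chibar^2)}L(\tfrac12,f\otimes\chi)^3
+\int\limits_{T-1\leq|t|\leq T}\frac{|L(\frac12+it,\chi)|^6}{|L(1+2it,\chi^2)|^2}\,dt
\ll_\eps(qT)^{1+\eps}.
\end{equation}
\end{theorem}

If $\chi$ is not quadratic then $L(1+2it,\chi^2)\ll_\eps(qT)^\eps$, so the denominator may be dropped. This gives \cite[Thm.\ 1.2]{PY2}. Summing over $T$ gives \cite[Thm.\ 1.1]{PY2}, with the bound $T^{2+\eps}q^{1+\eps}$ for the whole range $|t_j|,|t|\leq T$. Every term in \eqref{eq:main} is nonnegative, so also $L(1/2,f\otimes\chi)\ll_\eps(q(1+|t_j|))^{1/3+\eps}$ for each $f$. The integral yields the Weyl bound.

\begin{corollary}\label{cor:weyl}
If $q$ is cube-free and $t\in\R$, then $L(1/2+it,\chi)\ll_\eps(q(1+|t|))^{1/6+\eps}$.
\end{corollary}

We do not treat the companion result \cite[Thm.\ 1.5]{PY2} on holomorphic forms.

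\subsection{Remarks}
A central value $L(1/2,f\otimes\chi)$ is a period of $f$ along vertical geodesics. We form a Poincar\'e series from a function of the signed distance to these geodesics, apply the Hecke operator $T_n$, and take the period of the result. This expresses the second moment, twisted by the $n$th Hecke eigenvalue, as a sum over integer matrices with $ad-bc=n$. Summing over $n$ supplies the third $L$-function and removes the determinant condition. The four entries are then independent, and their weight is essentially a function of $bc/ad$, both over $\R$ and modulo $q$. Expanding this function in multiplicative characters produces the fourth moment of Dirichlet $L$-functions.

Two devices keep the details short. The first is the test function. We use a derivative of $\sin(T\operatorname{arcsinh}\xi)$. Its spectral weight is a product of gamma functions, visibly positive and concentrated on $|t|=T+O(1)$, and its dual weight can be bounded by van der Corput's lemmas. No integral transform has to be inverted. The second device is to estimate the moment only when the third $L$-function lies to the right of the critical line, where the degenerate terms can be bounded one at a time. Hadamard's three circles theorem then recovers the central point.

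Much of the framework is known. Identities between cubic and fourth moments originate with Motohashi \cite{Mot}, and were interpreted through periods by Michel and Venkatesh \cite[\S4.5]{MV}. Exact formulas for twisted second moments are due to Kuznetsov, Motohashi (see \cite[Ch.\ 3]{Mot}) and Bykovski\u{\i} \cite{By}. Their derivation from geodesic periods is the idea behind \cite{KZ} and the relative trace formula, as in \cite{Ya}. Ivi\'c \cite{Iv} and Frolenkov \cite{F} obtained cubic moments of level one from such formulas, and analytic continuation replaces the approximate functional equation in \cite{F} and \cite{GHLN}. The closest work is \cite{BFW}. Our identity is in substance a special case of the formula of Wu \cite{Wu} used there, and our choice at the primes dividing $q$ is a classical form of the one in \cite{N} and \cite{BFW}. At the real place, \cite{BFW} also starts from functions of the distance to a geodesic, but proceeds through a general inversion formula with a ${}_3F_2$ kernel.

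We quote the standard spectral and Hecke theory of $\Gamma_0(q)$, the nonnegativity of central values, the classical fourth moment bound \eqref{eq:fourth}, and the Riemann hypothesis over finite fields. Each of these is also an input to \cite{PY2}. No result of that paper is used.

\subsection{Organization of the paper}
Section \ref{sec:forms} collects background, and Section \ref{sec:setup} converts the moment into a sum over matrices. Sections \ref{sec:S}--\ref{sec:G} deal with the arithmetic weight in this sum, and Section \ref{sec:arch} with the archimedean weight. Section \ref{sec:end} combines the estimates.

\subsection{Convention}
From now on $q>1$ is cube-free. Implied constants may depend on $\eps$, whose value may change between occurrences. They are independent of $q$ and $T$ unless we say otherwise. We write $z=x+iy$, $\sigma=\real s$, $e(x)=e^{2\pi ix}$, and $\widetilde{F}(\nu)=\int_0^\infty F(x)x^{\nu-1}dx$. A star restricts a sum to invertible residue classes, and $\tau(\chi)$ is the Gauss sum.

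\section{Automorphic forms and $L$-functions}\label{sec:forms}

\subsection{The spectral expansion}
Put $\omega=\chibar^2$. For $n\geq1$ coprime to $q$, let $M_n$ be the set of integer matrices $\gamma=\mat ABCD$ of determinant $n$ with $q|C$. The function $\omega(\gamma):=\omega(A)$ is multiplicative in $\gamma$. We call $f$ automorphic if $\omega(\gamma)f(\gamma z)=f(z)$ for all $\gamma\in M_1=\Gamma_0(q)$, and set
\[
\langle f,g\rangle=\int_{\Gamma_0(q)\backslash\mathbb{H}}f\,\overline{g}\,\frac{dx\,dy}{y^2},
\qquad
T_nf(z)=\frac1{\sqrt n}\sum_{\gamma\in\Gamma_0(q)\backslash M_n}\omega(\gamma)f(\gamma z).
\]
The operators $\chi(n)T_n$, the Laplacian $\Delta$ and the reflection $f(z)\mapsto f(-\overline z)$ are self-adjoint and commute. Choose an orthonormal basis of cusp forms consisting of joint eigenfunctions, and containing $f/\|f\|$ for each newform $f$ of level dividing $q$. For each real $t\neq0$, choose likewise an eigenbasis for the span of the Eisenstein series $E_{\mathfrak a}(z,1/2+it)$, orthonormal for the inner product in which the $E_{\mathfrak a}$ are orthonormal (see \cite[\S8]{Y2}). We include in it the series attached to the cusp $0$,
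\[
E_0(z,s)=q^{-s}\sum_{c\geq1,\ (c,d)=1}\frac{\omega(c)y^s}{|cz+d|^{2s}},
\]
which is a joint eigenfunction. Let $\int df$ denote the sum over the cuspidal basis plus $\frac1{4\pi}\int_\R dt$ of the sum over the Eisenstein basis.

If $P$ is smooth and automorphic, and every $\Delta^jP$ decays rapidly at the cusps, then
\begin{equation}\label{eq:spectral}
P(z)=\text{constant}+\int\langle P,f\rangle f(z)\,df
\end{equation}
locally uniformly \cite[\S4]{DFI}. By elliptic regularity this expansion may be differentiated termwise.

Each basis element $f$ has a spectral parameter $t_f\in\R\cup i[-1/4,1/4]$, by Selberg's bound, and a Fourier expansion
\[
f(z)=c_f(y)+\sqrt y\sum_{l\neq0}\rho_f(l)K_{it_f}(2\pi|l|y)e(lx).
\]
Define $\lambda_f(n)$ and $\delta_f\in\{0,1\}$ by $T_nf=\lambda_f(n)f$ and $f(-\overline z)=(-1)^{\delta_f}\chi(-1)f(z)$. Then $\lambda_f(n)\chi(n)$ is real, trivially $\lambda_f(n)\ll n^{1/2+\eps}$, and
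\begin{equation}\label{eq:coeff}
\chi(\pm n)\rho_f(\pm n)=(\pm1)^{\delta_f}\rho_f(1)\lambda_f(n)\chi(n)\qquad(n\geq1),
\end{equation}
where both sides are $0$ if $(n,q)>1$. This holds for oldforms as well. Put
\[
L(s,f\otimes\chi)=\sum_{n\geq1}\frac{\lambda_f(n)\chi(n)}{n^s},
\qquad
w_f=|\rho_f(1)|^2e^{-\pi|t_f|}.
\]

\subsection{The $L$-functions}
For every basis element, $L(s,f\otimes\chi)$ is entire, and
\begin{equation}\label{eq:Lfacts}
L(\tfrac12,f\otimes\chi)\geq0,
\qquad
L(s,f\otimes\chi)\ll(q(1+|t_f|+|s|))^{O(1)}\quad(\sigma\geq0).
\end{equation}
Indeed, a cuspidal $f$ shares its eigenvalues with a newform of level dividing $q$. The twist of that newform by $\chi$ is a newform of level $q^2$ with trivial central character \cite[Prop.\ 3.8]{JL}, and its central value is nonnegative by \cite{Wa}, \cite{Gu}. For an Eisenstein series we have $\lambda_f(n)=\sum_{ab=n}\chi_1(a)\chi_2(b)(b/a)^{it}$, where $\chi_1\chi_2=\omega$ and the conductors satisfy $q_1q_2|q$. Hence
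\[
L(s,f\otimes\chi)=L(s+it,\chi\chi_1)L(s-it,\overline{\chi\chi_1}).
\]
Here $\chi\chi_1$ is not principal, for otherwise $q_1=q_2=q$. In both cases the growth estimate follows from the convexity bound.

\subsection{The weights}
For the basis element attached to a newform, Iwaniec's upper bound for the Petersson norm (\cite{Iw}; see also \cite[\S19]{DFI}) says that
\begin{equation}\label{eq:wcusp}
w_f\gg q^{-1}(q(1+|t_f|))^{-\eps}.
\end{equation}
For $f=E_0(\cdot,s)$ with $s=1/2+it$, the usual computation of the Fourier expansion gives $\chi_1=\omega$, $\chi_2=1$ and $\rho_f(1)=2(\pi/q)^s/(\Gamma(s)L(2s,\omega))$. Thus
\begin{equation}\label{eq:weis}
w_f\gg q^{-1}|L(1+2it,\chibar^2)|^{-2},
\qquad
L(\tfrac12,f\otimes\chi)=|L(\tfrac12-it,\chi)|^2.
\end{equation}

We also need the crude upper bound
\begin{equation}\label{eq:wupper}
\int_{X-1\leq|t_f|\leq X}w_f\,df\ll q^2X\qquad(X\geq1).
\end{equation}
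To see it, take $s=2+iX$ in Selberg's series $\sum_{\Gamma_\infty\backslash\Gamma_0(q)}\omega(\gamma)(\imag\gamma z)^se(\gamma z)$, which is $O(1)$ on $\mathbb H$. By \cite[6.621.3]{GR}, its inner product with $f$ is
\[
\overline{\rho_f(1)}\sqrt\pi\,(4\pi)^{1/2-s}\,\Gamma(s-\tfrac12+it_f)\Gamma(s-\tfrac12-it_f)/\Gamma(s).
\]
In the range of \eqref{eq:wupper} this has absolute value $\asymp(w_f/X)^{1/2}$, and Bessel's inequality applies.

\section{Setting up the moment problem}\label{sec:setup}

Fix $T\geq1$ and $\delta\in\{0,1\}$, and put $k=6-\delta$. Our spectral weight is
\[
h(t)=T^{-6}\cosh\Big(\frac{\pi T}2\Big)e^{\pi|t|}
\prod_\pm\Gamma\Big(\frac{\frac12+\delta\pm it}2\Big)
\prod_{\pm,\pm}\Gamma\Big(\frac{\frac12+k\pm it\pm iT}2\Big).
\]
It is positive on $\R\cup i[-1/4,1/4]$, since the gamma factors are positive or come in conjugate pairs. By Stirling's formula,
\[
h(t)\asymp T^{-6}(1+|t|)^{\delta-1/2}\big((T+|t|)(1+||t|-T|)\big)^{k-1/2}e^{-\frac\pi2||t|-T|}.
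\]
In particular $h(t)\asymp1/T$ for $T-1\leq|t|\leq T$. Define
\[
\cM(s)=\int_{\delta_f=\delta}w_f\,h(t_f)L(\tfrac12,f\otimes\chi)^2L(\tfrac12+s,f\otimes\chi)\,df.
\]
By \eqref{eq:Lfacts} and \eqref{eq:wupper}, this is holomorphic for $\sigma>-1/2$, and
\begin{equation}\label{eq:crude}
\cM(s)\ll(qT)^{O(1)}\qquad\text{for }|s-\tfrac14|\leq\tfrac12.
\end{equation}

\begin{theorem}\label{thm:M}
We have $\cM(0)\ll(qT)^\eps$.
\end{theorem}

Theorem \ref{thm:main} follows on adding the cases $\delta=0$ and $\delta=1$, discarding the unwanted terms by positivity, and inserting \eqref{eq:wcusp} and \eqref{eq:weis}.

\subsection{The test function}
Define $\Phi_0$, $\Phi$ and $W$ on $\R$ by
\[
\Phi_0(\sinh r)=\frac{\cos(Tr)}{\cosh r},
\qquad
\Phi=T^{-6}\Phi_0^{(k)},
\qquad
W=\Phi^{(\delta)}=T^{-6}\Phi_0^{(6)}.
\]
Since $\int_0^\infty\cos(Y\sinh r)\cos(Tr)\,dr=\cosh(\pi T/2)K_{iT}(|Y|)$ by \cite[8.432.4]{GR}, we have
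\begin{equation}\label{eq:Phihat}
\widehat\Phi(Y):=\int_\R\Phi(\xi)e^{-iY\xi}d\xi=2T^{-6}\cosh(\pi T/2)(iY)^kK_{iT}(|Y|)\qquad(Y\neq0).
\end{equation}
Say that a function of $\xi=\sinh r$ has \emph{type} $j$ if it equals
\[
(\cosh r)^{-j}\sum_\pm e^{\pm iTr}Q_\pm(\tanh r)
\]
for polynomials $Q_\pm$ whose degrees and coefficients are $O(1)$. Such a function is $O((1+|\xi|)^{-j})$. The operator $T^{-1}d/d\xi$ raises the type by one, and $T^{-1}\xi\,d/d\xi$ preserves it. As $\Phi_0$ has type $1$, the function $W$ is even and of type $7$.

\subsection{The twisted second moment}
For integers $a,b,c,d$, let
\begin{equation}\label{eq:Sdef}
S(a,b,c,d)=\chi(ad-bc)\sum_{v\md q}\chi(v)\chibar(a+cv)\chibar(b+dv),
\end{equation}
and for $n\geq1$ let
\[
H_n(y)=\sum_{ad-bc=n}S(a,b,c,d)\Big(\frac{ad+bc}n\Big)^\delta W\Big(\frac{acy+bd/y}n\Big).
\]

\begin{proposition}\label{prop:second}
There is a constant $C_\delta$, depending only on $\delta$, such that for $(n,q)=1$
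\[
\int_{\delta_f=\delta}w_f\,h(t_f)L(\tfrac12,f\otimes\chi)^2\lambda_f(n)\chi(n)\,df
=\frac{C_\delta}{q\sqrt n}\int_0^\infty H_n(y)\frac{dy}y.
\]
The series $H_n(y)$ converges absolutely, and $\int_0^\infty|H_n(y)|\,dy/y<\infty$.
\end{proposition}

\begin{proof}
In this proof implied constants may depend on $q$, $T$ and $n$. Write $\xi(z)=x/y$. For $X\geq1$ let $\eta(y)=\exp(-(\log y)^2/X)$, and put
\[
\Psi(z)=\sum_{v\in\Z}\chi(v)\Phi(\xi(qz-v)),
\qquad
P(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(q)}\omega(\gamma)\eta(\imag\gamma z)\Psi(\gamma z).
\]
Each $\Delta^j(\eta\Psi)$ decays faster than any power of $y$ as $y\to0$ or $\infty$, so \eqref{eq:spectral} applies to $P$. For a smooth function $F$ on $\mathbb H$, set
\[
F^\chi(y)=\Big(y\frac\partial{\partial x}\Big)^\delta\ \sum_{u=0}^{q-1}\chibar(u)F\Big(\frac{z+u}q\Big)\bigg|_{x=0}.
\]
This operation annihilates functions of $y$ alone, so
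\begin{equation}\label{eq:twosides}
\chi(n)(T_nP)^\chi(y)=\int\langle P,f\rangle\lambda_f(n)\chi(n)f^\chi(y)\,df.
\end{equation}
We will let $X\to\infty$ and then integrate against $dy/y$.

\smallskip
\textbf{The left side.} Absorbing the translates of $v$ by multiples of $q$ into $\Gamma_\infty$ gives
\[
T_nP(z)=\frac1{2\sqrt n}\sum_{\gamma\in M_n}\sum_{v=0}^{q-1}\omega(\gamma)\chi(v)\eta(\imag\gamma z)\Phi(\xi(q\gamma z-v)).
\]
If $\gamma=\mat AB{qc}D$, then $q\gamma(\frac{z+u}q)-v=gz$, where
\[
g=\begin{pmatrix}a&b\\c&d\end{pmatrix}
=\begin{pmatrix}A-cv&Au+qB-v(D+cu)\\c&D+cu\end{pmatrix}.
\]
For fixed $u$ and $v$, the map $\gamma\mapsto g$ is a bijection from $M_n$ onto the integer matrices of determinant $n$ with $(a+cv)u\equiv b+dv\pmod q$. Here $a+cv=A$ is a unit modulo $q$. So $g$ and $v$ determine $u$, and
\[
\chibar(u)\omega(\gamma)\chi(v)=\chi(v)\chibar(a+cv)\chibar(b+dv).
\]
It follows that
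\[
\chi(n)\sum_{u=0}^{q-1}\chibar(u)T_nP\Big(\frac{z+u}q\Big)
=\frac1{2\sqrt n}\sum_{ad-bc=n}S(a,b,c,d)\,\eta\Big(\frac{\imag gz}q\Big)\Phi(\xi(gz)).
\]
Now
\[
\xi(gz)=\frac{ac|z|^2+(ad+bc)x+bd}{ny},
\qquad
1+\xi(gz)^2=\frac{|az+b|^2|cz+d|^2}{(ny)^2}.
\]
Since $\Phi(\xi),\Phi'(\xi)\ll(1+|\xi|)^{-6}$, the series and its $x$-derivative converge absolutely, locally uniformly in $z$ and uniformly in $X$. As $X\to\infty$ we have $\eta\to1$ and $y\eta'(y)\ll X^{-1/2}$. Therefore the left side of \eqref{eq:twosides} tends to $H_n(y)/(2\sqrt n)$.

\smallskip
\textbf{The right side.} Write $t=t_f$. As $\chi$ is primitive, the coefficient of $e(lx)$ in $\Psi$ is $\overline{\tau(\chibar)\chi(l)}\,y\,\widehat\Phi(2\pi ly)$. Unfolding gives $\langle P,f\rangle=\int_0^\infty\eta(y)A_f(y)\,dy/y$, and we have
\begin{align*}
A_f(y)&=\overline{\tau(\chibar)}\,\sqrt y\sum_{l\neq0}\overline{\chi(l)\rho_f(l)}\,\widehat\Phi(2\pi ly)K_{it}(2\pi|l|y),\\
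f^\chi(y)&=\tau(\chibar)\sqrt{y/q}\,\sum_{l\neq0}\chi(l)\rho_f(l)(2\pi ily/q)^\delta K_{it}(2\pi|l|y/q).
\end{align*}
By \eqref{eq:coeff} and \eqref{eq:Phihat}, both vanish unless $\delta_f=\delta$. In that case the Mellin transforms of $K_{iT}K_{it}$ and $K_{it}$ \cite[6.576.4, 6.561.16]{GR} give, for large $\real\nu$,
\begin{align*}
\widetilde{A_f}(\nu)&=C'_\delta\,\overline{\tau(\chibar)\rho_f(1)}\,L(\tfrac12+\nu,f\otimes\chi)
\frac{T^{-6}\cosh(\frac{\pi T}2)}{\pi^\nu\Gamma(\frac12+k+\nu)}
\prod_{\pm,\pm}\Gamma\Big(\frac{\frac12+k+\nu\pm it\pm iT}2\Big),\\
\widetilde{f^\chi}(\nu)&=C''_\delta\,\tau(\chibar)\rho_f(1)\,L(\tfrac12+\nu,f\otimes\chi)\Big(\frac q\pi\Big)^\nu
\prod_\pm\Gamma\Big(\frac{\frac12+\delta+\nu\pm it}2\Big),
\end{align*}
with nonzero constants $C'_\delta,C''_\delta$. Both expressions are holomorphic for $\real\nu>-1/4$ and decay rapidly on vertical lines. Mellin inversion on $\real\nu=\pm1/8$, with Stirling's formula and \eqref{eq:Lfacts}, shows that
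\[
f^\chi(y)\ll|\rho_f(1)|(1+|t|)^{O(1)}e^{-\pi|t|/2}\min(y,1/y)^{1/8}.
\]
Mellin inversion on $\real\nu=0$ shows that
\[
\langle P,f\rangle=\sqrt{\frac X{4\pi}}\int_\R e^{-X\theta^2/4}\widetilde{A_f}(i\theta)\,d\theta,
\]
where $\widetilde{A_f}(i\theta)\ll|\rho_f(1)|(1+|t|+|\theta|)^{O(1)}e^{-\pi|t|+\pi|\theta|/2}$. Thus $\langle P,f\rangle$ tends to $\widetilde{A_f}(0)$ as $X\to\infty$, and is $\ll|\rho_f(1)|(1+|t|)^{O(1)}e^{-\pi|t|}$ uniformly in $X$.

By \eqref{eq:wupper}, these bounds allow us to pass to the limit in \eqref{eq:twosides}, and then to integrate in $y$, under the sign $\int df$. Finally, $\widetilde{A_f}(0)\widetilde{f^\chi}(0)$ equals $q\,w_fh(t)L(1/2,f\otimes\chi)^2$ times a nonzero constant depending only on $\delta$.
\end{proof}

\subsection{The third $L$-function}
Let $1<\sigma<2$. Multiply the identity of Proposition \ref{prop:second} by $n^{-1/2-s}$ and sum over $n$, noting that $H_n=0$ if $(n,q)>1$. We obtain
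\begin{equation}\label{eq:MDR}
\cM(s)=C_\delta\,q^{-1}\big(\cD(s)+\cR(s)\big),
\end{equation}
where $\cD$ comes from the matrices with $abcd=0$ and $\cR$ from the others.

To describe $\cR$, define for real $x\neq0,1$
\[
U=\frac{1+x}{1-x},\qquad V=\frac{2\sqrt{|x|}}{|1-x|},\qquad
J_W(x)=\begin{cases}\int_\R W(V\cosh\alpha)\,d\alpha,&x>0,\\[2pt]\int_\R W(V\sinh\alpha)\,d\alpha,&x<0,\end{cases}
\]
and
\[
F_s(x)=U^\delta(V/2)^{1+s}J_W(x),\qquad F_s(1)=0.
\]
We have $|U|\leq1+V$, and $V\leq1$ when $x<0$. The bound $W(\xi)\ll(1+|\xi|)^{-7}$ gives
\begin{equation}\label{eq:Jtrivial}
J_{|W|}(x)\ll(1+V)^{-7}\log(2+1/V).
\end{equation}
If $ad-bc=n$ and $x=bc/ad$, then $U=(ad+bc)/n$ and $V=2|abcd|^{1/2}/n$. The substitution $y=|bd/ac|^{1/2}e^\alpha$ therefore shows that this matrix contributes $S(a,b,c,d)|abcd|^{-(1+s)/2}F_s(x)$ to $\cR(s)$. This expression is unchanged when the sign of a row or a column is reversed (see Lemma \ref{lem:S} below). Each orbit of these sign changes has eight elements, four of which have positive determinant. Hence
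\begin{equation}\label{eq:Rsum}
\cR(s)=4\sum_\pm\sum_{a,b,c,d\geq1}\frac{S(a,\pm b,c,d)}{(abcd)^{(1+s)/2}}F_s\Big(\pm\frac{bc}{ad}\Big).
\end{equation}
By \eqref{eq:Jtrivial}, $F_s$ is bounded even with $|W|$ in place of $W$, which justifies the rearrangements.

\section{The character sum $S$}\label{sec:S}

Let $R_q(l)=\sum_{m|(l,q)}m\mu(q/m)$ be the Ramanujan sum.

\begin{lemma}\label{lem:S}
The sum $S(a,b,c,d)$ is unchanged when a row or column of $\mat abcd$ is multiplied by a unit modulo $q$. It is multiplied by $\chi(-1)$ when the columns are exchanged. Moreover $S(1,l,0,1)=S(1,0,l,1)=R_q(l)$.
\end{lemma}

\begin{proof}
The statements on columns are clear from \eqref{eq:Sdef}, and the one on rows follows by rescaling $v$. Both of the last two sums equal
\[
\sumstar_{v\md q}\chibar(1+lv)=\frac1{\tau(\chi)}\sum_{u\md q}\chi(u)e(u/q)R_q(lu)=R_q(l).\qedhere
\]
\end{proof}

For a character $\psi$ modulo $q$, put
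\[
\widehat S(\psi;a,b,c,d)=\sumstar_{x\md q}\psibar(x)S(a,bx,c,d).
\]
The substitution $x=vw$ gives
\begin{equation}\label{eq:Shat}
\widehat S(\psi;1,b,c,1)=\sumstar_{v,w\md q}\psibar(vw)\chi(1-bcvw)\chibar(1+cv)\chibar(1+bw).
\end{equation}
The essential case is $G(\chi,\psi):=\widehat S(\psi;1,1,1,1)$, a variant of the sum $g(\chi,\psi)$ of \cite{CI} and \cite{PY2}. We prove the following bound in Section \ref{sec:G}.

\begin{theorem}\label{thm:G}
If $q=p$ or $q=p^2$ with $p$ prime, then $|G(\chi,\psi)|\leq2q$ for every $\psi$ modulo $q$.
\end{theorem}

\begin{lemma}\label{lem:Shat}
For all $\psi$ and all $a,b,c,d\geq1$, we have $\widehat S(\psi;a,b,c,d)\ll q^{1+\eps}(abcd)^{1/2}$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, it suffices to prove for $q\in\{p,p^2\}$ that
\[
|\widehat S|\leq2q\sqrt{(a,q)(b,q)(c,q)(d,q)}.
\]
If $p$ divides both $ad$ and $bc$, then $\widehat S=0$. By Lemma \ref{lem:S}, $\widehat S(\psi;a,b,c,d)=\chi(-1)\widehat S(\psibar;b,a,d,c)$, so we may assume $p\nmid ad$. Rescaling the rows, we may take $a=d=1$ and use \eqref{eq:Shat}, which is symmetric in $b$ and $c$.

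If $p\nmid bc$, then $\widehat S=\psi(bc)G(\chi,\psi)$, and Theorem \ref{thm:G} applies.

Suppose $p|b$ and $p\nmid c$. Then $|S(1,bx,c,1)|=|\sum^*_v\chibar(1+cv)\chibar(1+bx\overline v)|$. For $q=p$ this equals $1$. For $q=p^2$ it vanishes, because on each class of $v$ modulo $p$ the second factor is constant and the first sums to zero. So $|\widehat S|\leq q$.

Finally suppose $p|b$ and $p|c$. Then $q|bc$, so $\widehat S=I(b)I(c)$ with $I(c)=\sum_v^*\psibar(v)\chibar(1+cv)$. It is enough to show that $|I(c)|\leq\sqrt{q(c,q)}$, which is trivial if $q|c$. Otherwise $q=p^2$, and $v\mapsto\chibar(1+cv)$ is a nontrivial additive character modulo $p$. Then $I(c)$ vanishes if $\psi$ is primitive, and is $p$ times a Gauss sum modulo $p$ if not. In both cases $|I(c)|\leq p^{3/2}$.
\end{proof}

\section{Estimation of $Z$}\label{sec:Z}

For $\real s_1,\real s_2>1$, let
\[
Z^\pm(s_1,s_2)=\sum_{a,b,c,d\geq1}\frac{S(a,\pm b,c,d)}{(ad)^{s_1}(bc)^{s_2}}.
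\]
Write $a=a_0a_1$ with $a_0|q^\infty$ and $(a_1,q)=1$, and similarly for $b,c,d$. By Lemma \ref{lem:S}, $S(a,\pm b,c,d)=S(a_0,b_0x,c_0,d_0)$ with $x\equiv\pm b_1c_1\overline{a_1d_1}\pmod q$. Fourier inversion in $x$ gives
\begin{equation}\label{eq:Zfactor}
Z^\pm(s_1,s_2)=\frac1{\varphi(q)}\sum_{\psi\md q}\psi(\pm1)L(s_1,\psibar)^2L(s_2,\psi)^2
\sum_{a,b,c,d|q^\infty}\frac{\widehat S(\psi;a,b,c,d)}{(ad)^{s_1}(bc)^{s_2}}.
\end{equation}
Since $|\widehat S|\leq q^2$, this continues $Z^\pm$ to $\real s_1,\real s_2>0$. The only poles are at $s_1=1$ and $s_2=1$. They come from the term with $\psi$ principal, which we call $Z_0^\pm$.

\begin{lemma}\label{lem:Z}
Fix $0<\sigma_0<1/4$. If $\real s_j\geq\sigma_0$ and $\sigma_0\leq|s_j-1|\leq2$ for $j=1,2$, then
\begin{equation}\label{eq:Z0}
Z_0^\pm(s_1,s_2)\ll_{\sigma_0}q^{1+\eps}.
\end{equation}
If $\sigma\geq\sigma_0$, $|s|\leq1/2$ and $X\geq1$, then
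\begin{equation}\label{eq:Zmean}
\int_{-X}^X\Big|Z^\pm\Big(\frac{1+s}2-it,\frac{1+s}2+it\Big)\Big|\,dt\ll_{\sigma_0}(qX)^{1+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\alpha>0$ we have $\sum_{a|q^\infty}a^{-\alpha}\ll q^\eps$. So \eqref{eq:Z0} follows from $|\widehat S|\leq q^2$. In the situation of \eqref{eq:Zmean}, Lemma \ref{lem:Shat} shows that the inner sum in \eqref{eq:Zfactor} is $O(q^{1+\eps})$. It remains to apply Cauchy's inequality and the classical estimate
\begin{equation}\label{eq:fourth}
\sum_{\psi\md q}\int_{-X}^X|L(\alpha+it,\psi)|^4dt\ll(qX)^{1+\eps}\qquad(\tfrac12\leq\alpha\leq\tfrac34).
\end{equation}
For $\alpha=1/2$ this follows from \cite[Thm.\ 10.1]{Mon} on summing over the conductor of $\psi$, and it extends to the right by convexity.
\end{proof}

\section{Bounding $G(\chi,\psi)$: the proof of Theorem \ref{thm:G}}\label{sec:G}

Recall that
\[
G(\chi,\psi)=\sumstar_{v,w\md q}\psibar(vw)\chi(1-vw)\chibar(1+v)\chibar(1+w).
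\]

\subsection{The case $q=p$}
Xi \cite{X} shortened the treatment of $g(\chi,\psi)$ in \cite{PY2} by recognizing it as one of Katz's hypergeometric sums. We use instead the following standard form of Deligne's theorem.

\begin{theorem}[Deligne]\label{thm:Deligne}
Let $\overline Y$ be a smooth projective surface over $\F_p$, and let $D$ be a divisor with normal crossings whose complement $Y$ is affine. Let $f_1,\dots,f_r$ be invertible regular functions on $Y$, and $\chi_1,\dots,\chi_r$ characters of $\F_p^\times$. Suppose that for every geometric component $C$ of $D$, the character $\chi_C=\prod_i\chi_i^{\ord_Cf_i}$ is nontrivial. Then
\[
\Big|\sum_{y\in Y(\F_p)}\prod_i\chi_i(f_i(y))\Big|\leq E(Y)\,p,
\]
where $E(Y)$ is the Euler characteristic of $Y$ over $\overline\F_p$.
\end{theorem}

Indeed, under these hypotheses the associated Kummer sheaf has $H^i_c=0$ for $i\neq2$ \cite[Sommes trig., 1.19--1.20]{D1}. Its $H^2_c$ has dimension $E(Y)$ by tameness \cite[\S2]{Il}, and the Frobenius eigenvalues there have absolute value at most $p$ \cite[Thm.\ 3.3.1]{D2}.

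Suppose that $\psi$ is not principal. Let $Y$ be the affine surface $vw(1+v)(1+w)(1-vw)\neq0$. It is the square of a thrice-punctured projective line with one more such line removed, so $E(Y)=(-1)^2-(-1)=2$. Its complement in $\PP^1\times\PP^1$ consists of seven smooth curves, with the following characters.
\[
\begin{array}{c|c|c|c|c}
C&v=0,\ w=0&v=-1,\ w=-1&v=\infty,\ w=\infty&vw=1\\\hline
\rule{0pt}{13pt}\chi_C&\psibar&\chibar&\psi&\chi
\end{array}
\]
Any two of these curves are transversal, and three meet only at $(0,\infty)$, $(\infty,0)$ and $(-1,-1)$. Blowing up these three points gives a divisor with normal crossings. The character of an exceptional curve is the product of the characters of the three curves through the point, and is therefore $\chi$, $\chi$ and $\chibar$ respectively. All ten characters are nontrivial, so $|G(\chi,\psi)|\leq2p$.

Suppose that $\psi$ is principal. For $v\neq0,-1$, the map $w\mapsto(1-vw)/(1+w)$ permutes $\PP^1(\F_p)$, so the sum over $w$ of $\chi(1-vw)\chibar(1+w)$ equals $-1-\chi(-v)$. Again $|G(\chi,\psi)|\leq2p$.

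\subsection{The case $q=p^2$}
Here we follow the method of \cite[\S9.2]{PY2}. Write $\chi(1+p\alpha)=e(\ell\alpha/p)$ and $\psi(1+p\alpha)=e(\ell'\alpha/p)$, where $p\nmid\ell$. Replacing $(v,w)$ by $(v(1+p\alpha),w(1+p\beta))$ multiplies a nonzero summand by
\[
e\Big(-\frac{\alpha N(v,w)+\beta N(w,v)}p\Big),
\qquad
N(v,w)=\ell'+\frac{\ell vw}{1-vw}+\frac{\ell v}{1+v}\in\F_p.
\]
Averaging over $\alpha$ and $\beta$ leaves only the terms with $N(v,w)=N(w,v)=0$. These equations force $v\equiv w$, and then $\ell'(1-v^2)+\ell v\equiv0\pmod p$. There are at most two solutions modulo $p$, and each lifts to $p^2$ pairs $(v,w)$. Hence $|G(\chi,\psi)|\leq2p^2$.\qed

\section{Archimedean aspects}\label{sec:arch}

Let $\widetilde F_s^\pm$ be the Mellin transform of $x\mapsto F_s(\pm x)$.

\begin{lemma}\label{lem:arch}
The function $\widetilde F_s^\pm(\nu)$ is holomorphic in both variables for $0<\sigma<2$ and $|\real\nu|<(1+\sigma)/2$. Uniformly for $s$ in a compact subset of this strip, we have
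\begin{align}
\widetilde F_s^\pm(\nu)&\ll1&&(|\real\nu|\leq\tfrac12),\label{eq:Ftrivial}\\
\widetilde F_s^\pm(it)&\ll T^{-1}(1+|t|/T)^{-2}&&(t\in\R).\label{eq:Fmain}
\end{align}
\end{lemma}

\begin{proof}
With $\partial=x\,d/dx$, we have
\[
\partial U=\tfrac12(U^2-1),\qquad\partial V=\tfrac12UV,\qquad\partial J_W=\tfrac12UJ_{\xi W'}.
\]
Hence $F_s$, $T^{-1}\partial F_s$ and $T^{-2}\partial^2F_s$ are sums of $O(1)$ functions of the form
\[
F=U^jV^{1+s}J_{W_1},\qquad0\leq j\leq3,\quad W_1\text{ of type }7.
\]
The bound \eqref{eq:Jtrivial} holds for $W_1$, so $F\ll V^{1+\sigma}(1+V)^{-4}\log(2+1/V)$. In particular $F\to0$ as $x\to1$, and so $F_s$ is twice continuously differentiable there. As $|x|\to0$ or $\infty$ we have $V\asymp\min(|x|,1/|x|)^{1/2}$. This proves the holomorphy and \eqref{eq:Ftrivial}. After two integrations by parts when $|t|>T$, it also reduces \eqref{eq:Fmain} to the claim that
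\begin{equation}\label{eq:claim}
\int_0^\infty F(\pm x)x^{it}\frac{dx}x\ll\frac1T\qquad(t\in\R).
\end{equation}
To prove the claim, write $W_1(\sinh r)\cosh r=\sum_\pm e^{\pm iTr}a_\pm(r)$, where $a_\pm$ and its derivatives are $O(e^{-6|r|})$.

\smallskip
\textbf{Negative argument.} One integration by parts in $r$ shows that $\int_0^\xi W_1\ll1/T$ for all $\xi$. Therefore, for $x<0$,
\[
J_{W_1}(x)=\int_\R\frac{W_1(\xi)\,d\xi}{\sqrt{\xi^2+V^2}}\ll\frac1{TV}.
\]
So $F(x)\ll V^\sigma/T$, and \eqref{eq:claim} follows on taking absolute values.

\smallskip
\textbf{Positive argument.} Since $F(1/x)=(-1)^jF(x)$, we need only consider $0<x<1$. Put $x=\tanh^2(r/2)$, so that $U=\cosh r$, $V=\sinh r$ and $dx/x=2\,dr/\sinh r$. The substitution $\sinh r\cosh\alpha=\sinh(r+u)$ gives
\[
J_{W_1}(x)=2\sum_\pm e^{\pm iTr}b_\pm(r),
\qquad
b_\pm(r)=\int_0^\infty\frac{e^{\pm iTu}}{\sqrt{\sinh u}}\cdot\frac{a_\pm(r+u)}{\sqrt{\sinh(2r+u)}}\,du.
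\]
The integral of the first factor over any interval $[0,u]$ is $O(T^{-1/2})$, as one sees by splitting the range at $1/T$. For $m=0,1$, the derivative $\partial_u\partial_r^m$ of the second factor is $O(e^{-6r}(r+u)^{-3/2-m})$. Integration by parts in $u$ therefore gives
\[
b_\pm^{(m)}(r)\ll T^{-1/2}r^{-1/2-m}e^{-6r}\qquad(m=0,1).
\]
The integral to be estimated is $4\sum_\pm\int_0^\infty e^{i\phi_\pm(r)}B_\pm(r)\,dr$, where
\[
\phi_\pm(r)=\pm Tr+2t\log\tanh(r/2),\qquad B_\pm(r)=(\sinh r)^s(\cosh r)^jb_\pm(r).
\]
Since $\sigma+j<5$, we have
\begin{equation}\label{eq:B}
|B_\pm(r)|+r|B_\pm'(r)|\ll T^{-1/2}r^{\sigma-1/2}e^{-r/2}.
\end{equation}
We next show that
\begin{equation}\label{eq:vdc}
\int_0^Re^{i\phi_\pm(r)}dr\ll\sqrt{R/T}\qquad(R>0).
\end{equation}
The derivative $\phi_\pm'(r)=\pm T+2t/\sinh r$ is monotonic. On the subinterval where $\sinh r\geq4|t|/T$ we have $|\phi_\pm'|\geq T/2$, so the first derivative test \cite[Lem.\ 4.2]{Ti} gives $O(\min(R,1/T))$, which is acceptable. On the remaining subinterval,
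\[
|\phi_\pm''(r)|=\frac{2|t|}{\sinh r}\coth r\geq\frac T{2R},
\]
and the second derivative test \cite[Lem.\ 4.4]{Ti} applies. This proves \eqref{eq:vdc}. Integrating by parts with \eqref{eq:B} and \eqref{eq:vdc}, we conclude that
\[
\int_0^\infty e^{i\phi_\pm(r)}B_\pm(r)\,dr\ll\frac1T\int_0^\infty r^{\sigma-1}e^{-r/2}dr\ll\frac1T.\qedhere
\]
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:end}

It remains to prove Theorem \ref{thm:M}. Fix $0<\sigma_0<1/8$, and allow implied constants to depend on it. We show that $\cD$ and $\cR$ continue to $\sigma>0$ and satisfy
\begin{equation}\label{eq:goal}
\cD(s),\ \cR(s)\ll q(qT)^\eps\qquad\text{for }|s-\tfrac14|\leq\tfrac14-\sigma_0.
\end{equation}

\subsection{The terms with $abcd=0$}
Let $(n,q)=1$. The map $(a,b,c,d)\mapsto(b,-a,d,-c)$ carries the terms of $H_n(y)$ with $ad=0$ to the terms of $H_n(1/y)$ with $bc=0$, up to the sign $(-1)^\delta\chi(-1)$. So it suffices to treat $bc=0$. By Lemma \ref{lem:S}, these terms add up to
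\begin{equation}\label{eq:degenerate}
2\sum_{\substack{ad=n\\a,d\geq1}}\Big(\kappa+\Theta\Big(\frac1{ay}\Big)+\Theta\Big(\frac yd\Big)\Big),
\end{equation}
where $\kappa=\varphi(q)W(0)\ll q$ and $\Theta(x)=\sum_{l\neq0}R_q(l)W(lx)$. For $1<\real\nu<7$,
\[
\widetilde\Theta(\nu)=2\widetilde W(\nu)\zeta(\nu)\sum_{m|q}\mu(q/m)m^{1-\nu},
\]
and
\begin{equation}\label{eq:Wtilde}
\widetilde W(\nu)=\frac{W(0)}\nu+\int_0^1(W(\xi)-W(0))\xi^{\nu-1}d\xi+\int_1^\infty W(\xi)\xi^{\nu-1}d\xi.
\end{equation}
The sum over $m$ vanishes at $\nu=1$, because $q>1$. Hence $\widetilde\Theta$ continues to $-1<\real\nu<7$ with a single pole, at $\nu=0$, which is simple with residue $-\kappa$. It decays rapidly on vertical lines, so Mellin inversion gives $\Theta(x)=-\kappa+O_{q,T}(x^{1/2})$.

It follows that $\Theta^*=\Theta+\kappa\mathbf 1_{(0,1)}$ is integrable against $dx/x$. Its Mellin transform is $\widetilde\Theta(\nu)+\kappa/\nu$, so its integral $\Theta_0$ is the constant Laurent coefficient of $\widetilde\Theta$ at $0$. Inserting $W(\xi)-W(0)\ll\min(1,T\xi)$ in \eqref{eq:Wtilde} and using Cauchy's estimate on $|\nu|=\eps$, we get $\Theta_0\ll q(qT)^\eps$. For almost all $y$, the summand in \eqref{eq:degenerate} equals
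\[
\Theta^*(1/(ay))+\Theta^*(y/d)-\kappa\mathbf 1_{(1/a,d)}(y).
\]
Its integral against $dy/y$ is therefore $2\Theta_0-\kappa\log n$. Consequently the series $\cD(s)$ is majorized by a constant times
\[
q(qT)^\eps\sum_{a,d\geq1}\frac{\log(2ad)}{(ad)^{1+\sigma}}.
\]
Thus $\cD$ is holomorphic for $\sigma>0$ and satisfies \eqref{eq:goal}. By \eqref{eq:MDR}, $\cR$ also continues to $\sigma>0$.

\subsection{The terms with $abcd\neq0$}
For $1<\sigma<2$, Mellin inversion in \eqref{eq:Rsum} gives
\[
\cR(s)=\frac1{2\pi i}\int_{(0)}\mathcal I(s,\nu)\,d\nu,
\qquad
\mathcal I(s,\nu)=4\sum_\pm\widetilde F_s^\pm(\nu)Z^\pm\Big(\frac{1+s}2-\nu,\frac{1+s}2+\nu\Big).
\]
By \eqref{eq:Fmain} and the convexity bound for the $L$-functions in \eqref{eq:Zfactor}, the tails of this integral converge locally uniformly in $0<\sigma<2$. The only poles of the integrand are at $\nu=\pm(1-s)/2$. They cross the contour when $s$ crosses the line $\sigma=1$, say near $s=1+i$. Indenting the contour to let $s$ pass, and then straightening it, we find that for $0<\sigma<1$
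\[
\cR(s)=\frac1{2\pi i}\int_{(0)}\mathcal I(s,\nu)\,d\nu+\Res_{\nu=(1-s)/2}\mathcal I(s,\nu)-\Res_{\nu=(s-1)/2}\mathcal I(s,\nu).
\]

Now let $s$ be as in \eqref{eq:goal}, so that $\sigma\geq\sigma_0$ and $|s|\leq1/2$. By \eqref{eq:Fmain} and \eqref{eq:Zmean}, the integral is
\[
\ll\sum_{j\geq0}T^{-1}4^{-j}(2^jqT)^{1+\eps}\ll q(qT)^\eps.
\]
In the residues we may replace $Z^\pm$ by $Z_0^\pm$. Write each residue as an integral over a circle of radius $\sigma_0/2$. On these circles $|\real\nu|\leq1/2$, and both arguments of $Z_0^\pm$ have real part at least $\sigma_0/2$ and distance at least $\sigma_0/2$ from $1$. So the residues are $O(q^{1+\eps})$, by \eqref{eq:Ftrivial} and \eqref{eq:Z0}. This proves \eqref{eq:goal}.

\subsection{The central point}\label{sec:circles}
By \eqref{eq:MDR} and \eqref{eq:goal}, we have $\cM(s)\ll(qT)^\eps$ on the circle of radius $1/4-\sigma_0$ about $1/4$. On the concentric circle of radius $1/2$ we have \eqref{eq:crude}. The point $s=0$ lies on the circle of radius $1/4$, so Hadamard's three circles theorem gives
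\[
\cM(0)\ll_{\sigma_0}(qT)^{\eps+O(\sigma_0)},
\]
with an absolute constant in the exponent. As $\sigma_0$ is arbitrary, Theorem \ref{thm:M} follows, and with it Theorem \ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor:weyl}}
The case $q=1$ is the classical bound for $\zeta$. For $q>1$, let $\mathcal L(s)=(1-\frac1{2s})^2L(s,\chi)^6$. Since $L(1+2it,\chi^2)\ll(1+|t|^{-1})(q(1+|t|))^\eps$, Theorem \ref{thm:main} gives
\[
\int_{T-1\leq|t|\leq T}|\mathcal L(\tfrac12+it)|\,dt\ll(qT)^{1+\eps}\qquad(T\geq1).
\]
For $1/2+\sigma_0\leq\sigma\leq1$, Cauchy's formula now shows that
\[
\mathcal L(s)=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(1/2)}\Big)\mathcal L(\nu)\frac{e^{(\nu-s)^2}}{\nu-s}\,d\nu\ll_{\sigma_0}(q|s|)^{1+\eps}.
\]
Hence $L(s,\chi)\ll_{\sigma_0}(q|s|)^{1/6+\eps}$ in this strip. To reach the critical line, apply the argument of Section \ref{sec:circles} to the function $s\mapsto(q(1+|t|))^{-1/6}L(1/2+it+s,\chi)$, using the convexity bound on the outer circle.\qed

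\end{document}
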